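# Exact criteria for characterising modal formulas by examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate and Koudijs proved that every formula built from variables by $\wedge,\vee,\Box,\Diamond$ is determined, within that language, by finitely many finite examples. We strengthen this in two directions. First, we replace $\Box,\Diamond$ by an arbitrary finite set of monotone modalities and give a necessary and sufficient condition for the theorem to hold. The condition is decidable for polymodal Kripke semantics with counting. Second, within basic modal logic we prove the theorem for strictly larger, non-monotone languages. We determine exactly which connectives of modal depth at most two can be added, and over serial frames we do so at every depth. We also settle the two cases left open in the description logic classification of ten Cate, Koudijs and Ozaki.

## 1. Background

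For a language $L$ and a finite set $\Pi$ of variables, let $L[\Pi]$ be the set of $L$-formulas over $\Pi$. Let $E^+,E^-$ be finite sets of finite pointed models. A formula *fits* $(E^+,E^-)$ if it is true on $E^+$ and false on $E^-$. The pair is a *finite characterisation* of $\varphi\in L[\Pi]$ if $\varphi$ is, up to equivalence, the only formula of $L[\Pi]$ that fits it.

The language $L$ is *finitely characterisable* if every formula of every $L[\Pi]$ has a finite characterisation. This property passes to sublanguages.

Let $\mathsf P$ be the language generated from variables by $\wedge,\vee,\Box,\Diamond$. The best previous results are the following.

* Ten Cate and Koudijs [1] proved that $\mathsf P$ is finitely characterisable. Their journal version [2] shows that adding $\top$, $\bot$ or atomic negation destroys this, and that $\Box^np$ needs a number of examples that is a tower of height $n$. Building on [5, 6], it also shows that the language generated by $\Diamond,\wedge,\vee,\top,\bot$ and its dual are finitely characterisable.
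* Ten Cate, Koudijs and Ozaki [3] classified the fragments of $\mathcal{ALCQI}$ generated by standard constructors including $\exists$ and $\sqcap$. Polymodal $\mathsf P$ is a maximal positive case, while counting combined with disjunction is a negative case. They left one case open without ontologies and one under DL-Lite ontologies.
* Bezhanishvili, ten Cate, Ganguly and Meier [4, Theorem 4.24] treat the *simple* fragments, which are generated by Boolean functions together with $\Box$ or $\Diamond$ or both.

These results all take their modalities from a fixed list. We remove that restriction.

## 2. New results

### 2.1 Arbitrary monotone modalities

We use the standard coalgebraic notion of a modality [7, 8]. Let $T$ be a functor on sets with $T1\ne\emptyset$, and write $f_*$ for $Tf$. A *model* is a set $X$ with a structure map $\xi:X\to TX$ and a valuation. Kripke models are the case of the powerset functor.

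A $k$-ary *modality*, $k\ge0$, is a set $\lambda\subseteq T(2^k)$. It is interpreted by
$$x\models\lambda(\bar\varphi)\iff [\![\bar\varphi]\!]_*\,\xi(x)\in\lambda,$$
where $[\![\bar\varphi]\!]:X\to2^k$ gives the truth values of $\varphi_1,\dots,\varphi_k$. It is *monotone* if $f_*t\in\lambda$ implies $g_*t\in\lambda$ whenever $t\in TX$ and $f\le g:X\to 2^k$. The constants $\top,\bot$ are nullary modalities.

Let $\Lambda$ be a finite set of monotone modalities, and let $L_\Lambda$ be generated from variables by $\wedge$, $\vee$ and $\Lambda$. Preorder $TX$ by
$$t\le t'\iff \text{for all }\lambda\in\Lambda\text{ and }f:X\to2^k,\quad f_*t\in\lambda\Rightarrow f_*t'\in\lambda,$$
where $k$ is the arity of $\lambda$. For finite $X$, the associated equivalence $\equiv$ has finitely many classes. Let $m^-(n)$ and $m^+(n)$ be the numbers of minimal and maximal classes in $T[n]$, where $[n]=\{1,\dots,n\}$. Let $\mathbf 0,\mathbf 1:1\to2^k$ pick the all-false and all-true tuples.

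**Theorem A.** *The following are equivalent.*

1. *$L_\Lambda$ is finitely characterisable.*
2. *The formula $p$ has a finite characterisation in $L_\Lambda[\{p\}]$.*
3. *Both of these conditions hold:*
   * **(L)** *some $s\in T1$ has $\mathbf 0_*s\notin\lambda$ for all $\lambda\in\Lambda$, or $m^-(n)\le n$ for some $n\ge1$;*
   * **(U)** *some $s\in T1$ has $\mathbf 1_*s\in\lambda$ for all $\lambda\in\Lambda$, or $m^+(n)\le n$ for some $n\ge1$.*

*For Kripke models with finitely many relations, these conditions are decidable when the modalities are given as Boolean combinations of formulas $\Diamond_i^{\ge j}\beta$ with $\beta$ propositional.*

Here $\Diamond_i^{\ge j}\beta$ says that at least $j$ successors along relation $i$ satisfy $\beta$.

**Examples.**

* For $\{\Box,\Diamond\}$, the nonempty subset of $1$ witnesses (L) and (U). This is the main theorem of [1].
* For $\{\Diamond,\top,\bot\}$ we have $m^\pm(n)=1$, so the language is finitely characterisable.
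* For $\{\Box,\Diamond,\bot\}$ and $\{\Box,\Diamond,\top\}$ we have $m^\pm(n)=2^n$, and (U) and (L) fail respectively.
* Fix $K$ and take all $\Diamond_i^{\ge j}$ with $1\le j\le K$, together with their duals. Having $K$ successors along every relation witnesses (L) and (U). Thus $\mathsf P$ stays finitely characterisable under any bounded amount of counting, although unbounded counting with disjunction fails [3, Theorem 3.12].
* If $T1$ is a singleton, then $m^\pm(1)=1$. So on Markov chains every finite set of monotone probabilistic modalities is finitely characterisable, even with $\top$ and $\bot$.
* For $\Diamond$ with the nullary modalities $\Diamond\top$ and $\Box\bot$, we have $m^-(n)=n+1$ and (L) fails. So the threshold $n$ cannot be relaxed.

### 2.2 Larger fragments of basic modal logic

Now consider Kripke models with one relation. For any set $\Phi$ of modal formulas, let $\mathsf P(\Phi)$ be $\mathsf P$ with every $\theta(p_1,\dots,p_k)\in\Phi$ added as a connective that can be nested freely. This is the general notion of fragment surveyed in [4].

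Call $\theta$ *admissible* if it satisfies two conditions.

* **(A1)** $\theta$ is false in the one-point reflexive model with all variables false, and true in the one with all variables true.
* **(A2)** Let $V\subseteq V'$ be valuations on one frame that differ only at points where an infinite path starts. Then $\theta$ holds under $V'$ wherever it holds under $V$.

Let $\mathrm{Adm}_2$ be the set of admissible formulas of modal depth at most two. For $h\ge1$ put
$$S_h=\{(\Box^h\bot\wedge\alpha)\vee(\neg\Box^h\bot\wedge p):\alpha\text{ any modal formula}\},\qquad \mathsf Q_h=\mathsf P(\mathrm{Adm}_2\cup S_h).$$

**Theorem B.**

1. *Every $\mathsf Q_h$ is finitely characterisable.*
2. *If $\mathsf P(\Phi)$ is finitely characterisable, then every $\theta\in\Phi$ is admissible.*
3. *If all members of $\Phi$ have depth at most two, then $\mathsf P(\Phi)$ is finitely characterisable if and only if they are all admissible. Admissibility is decidable.*
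4. *The equivalence in (3) fails at depth three. Also, no finitely characterisable language contains every $\mathsf Q_h$, so $\mathsf P$ has no greatest finitely characterisable extension.*
5. *Restrict examples and equivalence to serial frames. Then, for arbitrary $\Phi$, the language $\mathsf P(\Phi)$ is finitely characterisable if and only if every $\theta\in\Phi$ is monotone on serial frames.*

Already $\mathsf Q_1$ has the connectives $p\wedge\Diamond\top$, $\;p\vee\Diamond(\Box\bot\wedge\neg q)$ and $p\oplus\Box\bot$, where $\oplus$ is exclusive or. The last is neither monotone nor antitone in $p$. It is therefore not expressible in $\mathsf P$ or in the "uniform" variants of [1]. On pointed models satisfying $\Box^h\bot$, the language $\mathsf Q_h$ expresses every modal formula. The maximality of $\mathsf P$ in [2] is thus specific to the list of connectives considered there.

### 2.3 The open description logic cases

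In the notation of [3], $\mathcal L(\mathbf O)$ is the concept language with constructors $\mathbf O$. The symbol $\ge$ allows $\ge k\,S.C$ for all $k\ge1$, and $-$ allows inverse roles. A DL-Lite ontology is a finite set of inclusions $B\sqsubseteq B'$ and $B\sqsubseteq\neg B'$ between *basic concepts* $A$, $\exists R.\top$, $\exists R^-.\top$. Under an ontology, examples and equivalence are restricted to its models.

**Theorem C.**

1. *$\mathcal L(\exists,\ge,-,\sqcap,\top)$ is finitely characterisable.*
2. *$\mathcal L(\exists,\sqcap,\sqcup,\top,\bot)$ is finitely characterisable under every DL-Lite ontology.*

This decides the exceptional cases in Theorems 1.1 and 1.3 of [3] and completes both classifications.

## 3. Bases

The link between characterisations and order-theoretic dualities comes from [5] and [1]. We use it in the following form.

Fix $L$, $\Pi$ and a class of models. For pointed models, write $x\preceq y$ if every formula of $L[\Pi]$ true at $x$ is true at $y$.

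A *lower basis* for $\varphi$ is a finite set of finite pointed models of $\varphi$ such that every pointed model of $\varphi$ lies above one of them. An *upper basis* is a finite set of finite pointed non-models of $\varphi$ such that every pointed non-model lies below one of them.

**Lemma 1.**

(i) *A lower basis and an upper basis for $\varphi$ together form a finite characterisation.*

(ii) *Suppose $L$ is closed under $\wedge$ and $\vee$, the pair $(E^+,E^-)$ characterises $\varphi$, and $E^+\neq\emptyset$. Then $E^+$ is a lower basis.*

*Proof.* (i) A formula true on the lower basis is implied by $\varphi$. A formula false on the upper basis implies $\varphi$.

(ii) Suppose $x\models\varphi$ lies above no $e\in E^+$. For each $e$ choose $\psi_e$ true at $e$ and false at $x$. Then $\varphi\wedge\bigvee_e\psi_e$ fits the examples but is false at $x$, a contradiction. ∎

## 4. Proof of Theorem A

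Call a model *blank* if all variables are false everywhere. We use two elementary constructions.

*Adjoining points.* Given a model on $X$ and $t\in TX$, we can adjoin a new point with structure $t$ and any valuation, transporting structures along the inclusion. By functoriality, truth at old points is unchanged. The new point satisfies $\lambda(\bar\varphi)$ iff $[\![\bar\varphi]\!]_*t\in\lambda$, with $[\![\bar\varphi]\!]$ computed on $X$. Disjoint unions likewise preserve truth.

*Duality.* Replace each $\lambda$ by the monotone modality $\{t:\neg_*t\notin\lambda\}$, where $\neg$ is complementation on $2^k$. Swap $\wedge$ with $\vee$, and complement all valuations. This negates all truth values and reverses $\le$ and $\preceq$. It exchanges (L) with (U), and lower bases with upper bases.

The implication (1)⇒(2) is trivial. By duality and Lemma 1(i), it remains to show that (L) yields lower bases and that (2) implies (L).

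### 4.1 Condition (L) yields lower bases

**Step 1: there is a finite model $C$ such that every pointed model lies above a point of $C$.**

Under the first alternative of (L), take the blank one-point model with structure $s$. By induction, every formula is false there.

Under the second, choose $\gamma:[n]\to T[n]$ whose image meets every minimal class, and let $C$ be the blank model $([n],\gamma)$. Let $M$ be any model, with structure map $\xi$. We construct maps $g_d:M\to C$ such that every formula of depth at most $d$ true at $g_d(x)$ is true at $x$. Nullary modalities count as having depth one.

Any map serves as $g_0$. Choose $g_{d+1}(x)$ so that
$$\gamma(g_{d+1}(x))\le (g_d)_*\xi(x).$$
Suppose $g_{d+1}(x)\models\lambda(\bar\varphi)$, where $\bar\varphi$ has depth at most $d$. The inequality gives $([\![\bar\varphi]\!]_C\circ g_d)_*\xi(x)\in\lambda$. By induction, $[\![\bar\varphi]\!]_C\circ g_d\le[\![\bar\varphi]\!]_M$. Monotonicity then gives $x\models\lambda(\bar\varphi)$. The cases of variables, $\wedge$ and $\vee$ are immediate.

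For each $x$, some $c\in C$ equals $g_d(x)$ for infinitely many $d$. This $c$ satisfies $c\preceq x$.

**Step 2: lifting to all formulas.** We construct finite models $C_d$ such that every model $M$ has a map $r_d:M\to C_d$ with the following properties:

* $r_d(x)\preceq x$;
* $r_d(x)$ and $x$ agree on all formulas of depth less than $d$.

Step 1 gives $C_0=C$. To obtain $C_{d+1}$, choose representatives for the $\equiv$-classes of $TC_d$. For every representative $t$ and every $P\subseteq\Pi$, adjoin a point with structure $t$ and valuation $P$.

Let $r_{d+1}(x)$ be the new point with the valuation of $x$ and with structure equivalent to $(r_d)_*\xi(x)$. Then
$$r_{d+1}(x)\models\lambda(\bar\varphi)\iff([\![\bar\varphi]\!]_{C_d}\circ r_d)_*\xi(x)\in\lambda .$$
By induction, $[\![\bar\varphi]\!]_{C_d}\circ r_d\le[\![\bar\varphi]\!]_M$, with equality when $\bar\varphi$ has depth less than $d$. Both properties follow for $r_{d+1}$.

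If $\varphi$ has depth less than $d$, the points of $C_d$ satisfying $\varphi$ form a lower basis. ∎

If $k$ bounds the arities, then $|C_{d+1}|\le |C_d|+2^{|\Pi|+|\Lambda|2^{k|C_d|}}$. The number and size of the examples are therefore bounded by a tower of height linear in the modal depth. By the lower bound in [2], linear height is necessary in general.

### 4.2 Condition (2) implies (L)

Let $(E^+,E^-)$ characterise $p$. Since $T1\ne\emptyset$, we may add a positive example and assume $E^+\ne\emptyset$. Let $C$, with structure map $\gamma$, be the disjoint union of the models in $E^+$ with their valuations erased.

*Every pointed blank model $x$ lies above a point of $C$.* Adjoin a point $x'$ with the same structure as $x$ and with $p$ true. By Lemma 1(ii), $e\preceq x'$ for some $e\in E^+$. Its copy $e^\circ$ in $C$ satisfies $e^\circ\preceq e$ by monotonicity. The points $x$ and $x'$ agree on all formulas $\lambda(\bar\varphi)$, and $p$ is false at $e^\circ$. Hence $e^\circ\preceq x$.

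Assume that the first alternative of (L) fails. Then
$$\tau=\bigvee_{\lambda\in\Lambda}\lambda(p,\dots,p)$$
holds throughout every blank model, because there $[\![p,\dots,p]\!]$ factors through $\mathbf 0$.

Let $N\subseteq C$ contain one point from each $\preceq$-minimal class of $C$. Every subset of $N$ is the set of points of $N$ satisfying some formula:

* The empty set is defined by $p$.
* A singleton $\{c\}$ is defined by the conjunction of $\tau$ with, for each other $c'\in N$, a formula true at $c$ and false at $c'$.
* Larger sets are defined by disjunctions.

Choose $r:C\to N$ with $r(c)\preceq c$. For $c\in N$ put $t_c=r_*\gamma(c)\in TN$. We claim that every $t\in TN$ lies above some $t_c$.

Adjoin to $C$ a blank point $y$ whose structure is the image of $t$ in $TC$. Choose $c\in N$ with $c\preceq y$. Suppose $f_*t_c\in\lambda$, where $f:N\to2^k$. Choose $\bar\varphi$ whose truth values on $N$ are given by $f$. Then $f\circ r\le[\![\bar\varphi]\!]_C$, so $c\models\lambda(\bar\varphi)$ by monotonicity. Hence $y\models\lambda(\bar\varphi)$, which means $f_*t\in\lambda$. Thus $t_c\le t$.

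It follows that $m^-(|N|)\le|N|$. ∎

### 4.3 Decidability

Let $I\neq\emptyset$ index the relations, let $K\ge1$ bound the grades, and let $k\ge1$ bound the arities. Let $TX$ be the set of maps $X\to\{0,\dots,K\}^I$. The map $f_*$ sums over the fibres of $f$ and truncates at $K$. The given connectives are modalities for this functor.

A Kripke model is a $T$-model with entries $0$ and $1$. Conversely, given a $T$-model, take $K$ copies of each point and give each copy of $x$ an $i$-edge to exactly $\xi(x)(y)_i$ copies of $y$. This preserves truth and finiteness. So finite characterisability is the same under both semantics.

Put
$$c=(K+1)^{|I|},\qquad q=K2^k,\qquad B=(qc+1)^c.$$
Elements of $T[n]$ are colourings of $[n]$ with $c$ colours, and $m^\pm(n)$ is computable. The next lemma and its dual therefore give decidability.

**Lemma 2.** *If $m^-(n)\le n$ for some $n\geq 1$, then this holds for some $n$ with $1\le n\le B$.*

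*Proof.* We start with three observations.

(a) *If $1\le j\le n$, then $m^-(j)\le m^-(n)$.* A surjection $[n]\to[j]$ induces an order-preserving surjection $T[n]\to T[j]$. So every element of $T[j]$ lies above the image of one of the chosen representatives of the minimal classes of $T[n]$.

(b) *Whether $t\equiv t'$ depends only on the sizes, truncated at $q$, of the cells $t^{-1}(\alpha)\cap t'^{-1}(\beta)$, where $\alpha,\beta$ range over colours.* Both $f_*t$ and $f_*t'$ are determined by the vectors of fibre sizes of $f$ on these cells, truncated at $K$. On any cell of size at least $q$, the attainable vectors are exactly those with some entry equal to $K$.

(c) *At most $B$ classes of $T[n]$ are invariant under all permutations of $[n]$.* The *profile* of $t$ is the list of its colour-class sizes, truncated at $qc$. There are at most $B$ profiles. Suppose the class of $t$ is invariant and $t'$ has the same profile. We show that $t'\equiv t$.

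Call a colour *large* if it occurs at least $qc$ times. We can permute $t'$ into a colouring $t''$ that agrees with $t$ on the other colours, and such that every cell of $(t,t'')$ indexed by two large colours has at least $q$ points. To do this, reserve $q$ points for each such cell and match the remaining points arbitrarily.

The same construction applied to $t$ itself gives a permutation $t^*$ of $t$. The pairs $(t,t^*)$ and $(t,t'')$ have the same truncated cell sizes. Since $t\equiv t^*$, observation (b) gives $t\equiv t''$. Invariance then gives $t\equiv t'$.

Now let $n>B$ and $m^-(n)\le n$. The symmetric group on $[n]$ permutes the minimal classes. If it does so transitively, these classes have representatives with a common image in $T1$. The argument for (a) then gives $m^-(1)=1$.

Otherwise every orbit has fewer than $n$ elements. The action on each orbit therefore has a nontrivial kernel, which contains the alternating group because $n\ge5$. Since $n>c$, every colouring is also fixed by a transposition. Hence every minimal class is invariant. By (a) and (c), $m^-(B)\le m^-(n)\le B$. ∎

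This completes the proof of Theorem A.

## 5. Proof of Theorem B

Write $\Diamond^{\le n}\psi=\bigvee_{j=0}^n\Diamond^j\psi$ and $\Box^{\le n}\psi=\bigwedge_{j=0}^n\Box^j\psi$. The root of a tree has level $0$.

### 5.1 Part (1)

As in [1], we use the blank reflexive point as a least element. The new point is to cut the model in a way that all the added connectives respect.

The connectives of $\mathsf Q_h$ are closed, up to equivalence, under $\theta(\bar p)\mapsto\neg\theta(\neg\bar p)$. By duality it therefore suffices to construct lower bases. Note that $\wedge,\vee,\Box,\Diamond$ belong to $\mathrm{Adm}_2$.

Let $\varphi\in\mathsf Q_h[\Pi]$ have depth $n$ as an ordinary modal formula. Let $M$ be the tree unravelling of a pointed model of $\varphi$. Call a node *cut* if it has level $n+1$ and satisfies $\Diamond^h\top$. Form $M^-$ by doing the following at every cut node: delete its proper descendants, erase its valuation, and add a loop.

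The root of $M^-$ still satisfies $\varphi$. Moreover, $M^-$ is a tree of height at most $n+h$ with loops on some leaves. Merging isomorphic sibling subtrees from the leaves upwards shows that it is bisimilar to one of finitely many finite models, depending only on $n$, $h$ and $\Pi$. A lower basis therefore exists once we prove the following.

**Claim.** *For every $\psi\in\mathsf Q_h[\Pi]$ and every node $u$ of $M^-$, if $M^-,u\models\psi$ then $M,u\models\psi$.*

We use induction on the construction of $\psi$. All connectives satisfy (A1), so no formula of $\mathsf Q_h$ holds at a cut node of $M^-$.

Call a node of $M^-$ *intact* if it is neither cut nor an ancestor of a cut node. An intact node generates the same submodel in $M$ and in $M^-$, so the claim holds there.

It remains to consider a proper ancestor $u$ of a cut node. Such a node has level at most $n$, and its valuation is unchanged. This handles variables.

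Suppose the outer connective of $\psi$ lies in $S_h$. In both models $\Box^h\bot$ is false at $u$. So in both, $\psi$ has the truth value of the argument substituted for $p$, and the induction hypothesis applies.

Suppose finally that $\psi=\theta(\psi_1,\dots,\psi_k)$ with $\theta\in\mathrm{Adm}_2$, and that $M^-,u\models\psi$. Form an auxiliary frame $G$ from $M$ by cutting one level lower: at each *child* of a cut node, delete the proper descendants and add a loop. Define two valuations on $G$:
$$U(p_i)=\{v\in M^-: M^-,v\models\psi_i\},\qquad U'(p_i)=\{v\in G: M,v\models\psi_i\}.$$

Every cut node has a child in $G$, since $h\ge1$. Under $U$, cut nodes and their children are blank. Mapping each such child to its parent, and fixing all other nodes, is thus a bounded morphism from $(G,U)$ onto the frame of $M^-$ with valuation $U$. Hence $\theta$ holds at $u$ in $(G,U)$.

By induction, $U\subseteq U'$. The two valuations agree at intact nodes, and an infinite path starts at every other node of $G$. By (A2), $\theta$ holds at $u$ in $(G,U')$.

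Nodes of level at most $n+1$ have the same successors in $G$ and in $M$. Since $u$ has level at most $n$ and $\theta$ has depth at most two, we obtain $M,u\models\theta(\psi_1,\dots,\psi_k)$. ∎

### 5.2 Part (2)

Let $\theta\in\Phi$ have depth $d$.

*Suppose (A1) fails.* If $\theta$ is false at the all-true reflexive point, then
$$\theta(p,\dots,p)\wedge\Box^{\le d}(p\wedge\Diamond p)$$
is unsatisfiable, because the second conjunct forces $d$-bisimilarity to that point. So $\mathsf P(\Phi)[\{p\}]$ defines $\bot$. Dually, if $\theta$ is true at the blank reflexive point, the language defines $\top$. In either case $p$ has no finite characterisation, by Theorem A applied to $\{\Box,\Diamond,\bot\}$ or $\{\Box,\Diamond,\top\}$.

*Suppose (A2) fails* at a point $x$, for valuations $V\subseteq V'$. Take fresh variables $a,b,q_1,\dots,q_k$ and put
$$\rho_n=\Box^{\le n}a\wedge\Diamond^{\le n+d+1}b,$$
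$$\varphi_n=\theta(\bar p)\wedge\Big(\Diamond^{\le n}(a\wedge b)\ \vee\ \theta\big(p_1\vee(q_1\wedge\rho_n),\dots,p_k\vee(q_k\wedge\rho_n)\big)\Big).$$
These formulas belong to $\mathsf P(\Phi)$ and use one fixed finite set of variables.

Consider a pointed model with at most $n$ points. If $\rho_n$ holds at a reachable point, then some reachable point satisfies $a\wedge b$, and so $\Diamond^{\le n}(a\wedge b)$ holds at the root. Otherwise the two occurrences of $\theta$ have the same truth value. In both cases $\varphi_n$ agrees with $\theta(\bar p)$.

However, $\varphi_n$ is not equivalent to $\theta(\bar p)$. Unravel the given frame from $x$. Interpret $p_i$ by $V(p_i)$ and $q_i$ by $V'(p_i)\setminus V(p_i)$. Make $a$ true exactly at levels at most $n+d$, and $b$ true exactly at the other levels.

An infinite path starts at every $q_i$-node, so every $q_i$-node of level at most $d$ satisfies $\rho_n$. Up to level $d$, the formula $p_i\vee(q_i\wedge\rho_n)$ therefore defines $V'(p_i)$. Also, $a\wedge b$ holds nowhere. So the root satisfies $\theta(\bar p)$ and falsifies $\varphi_n$.

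Any finite set of examples for $\theta(\bar p)$ is thus fitted by an inequivalent $\varphi_n$. ∎

### 5.3 Part (3)

The equivalence follows from parts (1) and (2). Condition (A1) is decided by evaluation. For $\theta$ of depth $d$, condition (A2) is equivalent to the validity of the modal formula
$$\Big(\bigwedge_{j\le d}\Box^j\bigwedge_i\big[(p_i\to q_i)\wedge\big(q_i\to (p_i\vee\Diamond^{d-j}\top)\big)\big]\Big)\to\big(\theta(\bar p)\to\theta(\bar q)\big).$$

Indeed, a violation of (A2) is a countermodel, with $\bar p$ read as $V$ and $\bar q$ as $V'$. Conversely, unravel a countermodel, delete the nodes beyond level $d$, and add loops at level $d$. The formula remains false. Now $p_i$ implies $q_i$ everywhere, and every node where they differ reaches a loop. This violates (A2). Since validity in $\mathbf K$ is decidable, so is (A2). ∎

### 5.4 Part (4)

The connective $\theta(p)=p\wedge\Box\Box\Diamond\top$ is admissible and has depth three. Let $\varphi=\Diamond\Box p$, and for $n\ge1$ let
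$$\varphi_n=\varphi\wedge\big(\Diamond^{\le n-1}(p\vee\theta(\varphi))\vee\Diamond^{n+1}\varphi\big).$$

Take a pointed model of $\varphi$ with at most $n$ points in which the first disjunct fails. At all reachable points $p$ is false, so there $\varphi$ means $\Diamond\Box\bot$. Since $\theta(\varphi)$ is also false at all reachable points, every reachable $\varphi$-point has a $\varphi$-successor. Hence $\Diamond^{n+1}\varphi$ holds. So $\varphi_n$ agrees with $\varphi$ on all models with at most $n$ points.

Now take a blank path $c_0\to\dots\to c_n$, and add an edge from every $c_i$ to a blank dead end $e$. The formula $\varphi$ holds exactly at the $c_i$, and $\theta(\varphi)$ holds only at $c_n$. The only path of length $n+1$ from $c_0$ ends at $e$. Hence $c_0$ satisfies $\varphi$ but not $\varphi_n$. So $\varphi$ has no finite characterisation in $\mathsf P(\{\theta\})$.

For the second assertion we use the height formulas of [1]. Up to equivalence, $\mathsf Q_h$ contains $p\vee(\Box^h\bot\wedge\Diamond^{h-1}\top)$. This formula is not equivalent to $p$, but agrees with $p$ on all models with fewer than $h$ points. ∎

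### 5.5 Part (5)

On serial frames, (A2) is ordinary monotonicity. Unravelling preserves seriality, so the argument for (A2) in §5.2 proves necessity.

Conversely, suppose all connectives are monotone on serial frames. Then so are all formulas of $\mathsf P(\Phi)$. Given $\varphi$ of depth $n$ and a serial pointed model $x$, unravel $x$. Obtain $x^-$ by making all variables false beyond level $n$, and $x^+$ by making them all true there.

Then $x^-\preceq x\preceq x^+$, and all three agree on $\varphi$. In $x^\pm$, every node of level $n+1$ is bisimilar to a one-point reflexive model. So $x^\pm$ are bisimilar to members of a fixed finite set of finite serial models. This gives lower and upper bases, and Lemma 1(i) applies. ∎

## 6. Proof of Theorem C

Fix a finite signature and a concept $C$.

### 6.1 Part (1)

Let $L_K$ be the sublanguage in which all numbers are at most $K$, reading $\exists$ as $\ge1$. Choose $K\ge1$ with $C\in L_K$. Let $J$ be the $K$-element interpretation in which all concept names and role names are full. Every $L_K$-concept holds at the elements of $J$, also within any larger interpretation.

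As in [3], a positive example bounds the numbers. There is no disjunction, so if $D$ holds in $J$, then each subconcept of $D$ holds somewhere in $J$, and hence $D\in L_K$. After adding $J$ as a positive example, it suffices to find lower and upper bases for $C$ within $L_K$.

Given a pointed interpretation with root $x_0$, form its two-way unravelling $M$. Its nodes are the walks $x_0S_1x_1\cdots S_mx_m$ along roles and inverse roles in which we never have both $S_{i+1}=S_i^-$ and $x_{i+1}=x_{i-1}$. A walk $w$ is $S$-related to its extensions $wSy$, and has the concept names of its endpoint. For every $S$, the endpoint map is a bijection on $S$-neighbours. It therefore preserves the truth of all concepts.

Let $d$ be the role depth of $C$, and let $t$ be the restriction of $M$ to levels at most $d$. Obtain $t^+$ from $t$ by adding $J$ and joining every level-$d$ node to every element of $J$, by all roles in both directions. The roots of $t$, $M$ and $t^+$ agree on $C$. Moreover,
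$$t\preceq M\preceq t^+ .$$

The first inequality holds because concepts are preserved when an interpretation is enlarged. For the second, we show by induction on $D\in L_K$ that if $D$ holds in $M$ at a node of $t$, then it holds there in $t^+$. The only nontrivial case is $\ge k\,S.D'$. A node of level less than $d$ keeps all its neighbours, and at level $d$ the elements of $J$ supply $K$ witnesses.

It remains to bound the size of $t$. For $j=d-1,\dots,0$, group the children of each level-$j$ node by their connecting role or inverse role and by the isomorphism type of their subtree. In each group with more than $K$ members, keep $K$ and delete the others with their subtrees.

Members of a group are exchanged by automorphisms of $t$ and of $t^+$, so they satisfy the same concepts. By induction on concepts, each round of deletions preserves the truth value of every $L_K$-concept at every surviving node, in both $t$ and $t^+$. The resulting trees are finite and fall into finitely many isomorphism types.

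The pruned trees $t$ that satisfy $C$ form a lower basis. The pruned interpretations $t^+$ that falsify $C$ form an upper basis. ∎

### 6.2 Part (2)

Let $\mathcal O$ be the ontology.

*Upper basis.* We use filtration. Let $\Gamma$ consist of the subconcepts of $C$ and all basic concepts over the signature and the symbols of $\mathcal O$. The *type* of an element is the set of concepts in $\Gamma$ that it satisfies.

Let $U$ be the finite interpretation whose elements are the types realised in models of $\mathcal O$. A concept name holds at the types containing it. There is an $R$-edge from $\sigma$ to $\tau$ if some model of $\mathcal O$ has an $R$-edge from an element of type $\sigma$ to one of type $\tau$.

By induction, $D\in\Gamma$ holds at $\sigma$ in $U$ iff $D\in\sigma$. For an existential restriction, one direction maps a witness to its type, and the other uses the fact that every edge of $U$ is realised. In particular, $U\models\mathcal O$.

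The type map from any model of $\mathcal O$ to $U$ is a homomorphism, so every element lies below its type. The types not containing $C$ therefore form an upper basis.

*Lower basis.* We use [3, Theorem 1.3(1)], which states that $\mathcal L(\exists,\sqcap,\top,\bot)$ is finitely characterisable under every DL-Lite ontology.

Under $\mathcal O$, write $C$ as a possibly empty disjunction of satisfiable $\sqcup$-free concepts $C_i$. Take a finite characterisation of each $C_i$ in the $\sqcup$-free language. It contains a positive example, since it must exclude $\bot$. Let $e_i$ be the direct product of its positive examples.

A basic or $\sqcup$-free concept holds at a tuple iff it holds at every coordinate. So $e_i$ is a finite pointed model of $\mathcal O$ and of $C_i$.

Suppose a concept $D$ holds at $e_i$. Write $D$ as a disjunction of $\sqcup$-free concepts, and choose a disjunct $D'$ true at $e_i$. Then $C_i\sqcap D'$ fits the characterisation of $C_i$, so $\mathcal O\models C_i\sqsubseteq D'$. Hence $e_i$ lies below every pointed model of $\mathcal O$ satisfying $C_i$. The $e_i$ form a lower basis for $C$, and Lemma 1(i) finishes the proof. ∎

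## 7. What remains open

Over all Kripke frames, Theorem B gives a complete criterion only up to depth two. At greater depth, admissibility is necessary but not sufficient. We do not know whether finite characterisability of $\mathsf P(\Phi)$ is decidable for arbitrary finite $\Phi$.

## References

1. B. ten Cate, R. Koudijs. *Characterising modal formulas with examples* (extended abstract). arXiv:2206.06049, 2022.
2. B. ten Cate, R. Koudijs. *Characterising modal formulas with examples.* ACM Trans. Comput. Logic 25(2), Article 12, 2024. arXiv:2304.06646.
3. B. ten Cate, R. Koudijs, A. Ozaki. *On the power and limitations of examples for description logic concepts.* IJCAI 2024. Theorem numbers refer to arXiv:2412.17345.
4. N. Bezhanishvili, B. ten Cate, A. Ganguly, A. Meier. *Modal fragments.* arXiv:2603.05055, 2026.
5. B. Alexe, B. ten Cate, P. G. Kolaitis, W.-C. Tan. *Characterizing schema mappings via data examples.* ACM Trans. Database Syst. 36(4), 2011.
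6. B. ten Cate, V. Dalmau. *Conjunctive queries: unique characterizations and exact learnability.* ACM Trans. Database Syst. 47(4), 2022.
7. L. Schröder. *Expressivity of coalgebraic modal logic: the limits and beyond.* Theoret. Comput. Sci. 390, 2008.
8. D. Gorín, L. Schröder. *Simulations and bisimulations for coalgebraic modal logics.* CALCO 2013. arXiv:1303.2467.
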